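\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ia}{I^{\alpha}}
\newcommand{\ija}{I^{1-\alpha}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\iT}{\int_{0}^{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{L^{2}(\Omega)}
\newcommand{\hz}{H^{1}_{0}(\Omega)}
\newcommand{\hm}{H^{-1}(\Omega)}
\newcommand{\sij}{\sum_{i,j=1}^{N}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf Unique solvability of fractional diffusion equations with
time-dependent coefficients: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for a diffusion equation with a Caputo
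derivative of order $\alpha\in(0,1)$ and with coefficients which are only
measurable in time. We give a short proof of the theorems of Kubica and
Yamamoto on its weak and regular solutions. Both are deduced from one scalar
inequality and a reversal of time, without constructing approximate solutions.
\end{abstract}

\noindent 2010 \textbf{Mathematics Subject Classification}: 35R11, 35K20, 26A33.

\section{Introduction}

This paper concerns time-fractional diffusion equations whose elliptic part
depends on time. Kubica and Yamamoto \cite{KY} proved that such an equation has
a unique weak solution, and that this solution is regular if the data are. They
mollify the coefficients, solve Galerkin systems in a weighted $C^{1}$ space,
derive two energy estimates with the help of a fractional Gronwall lemma, pass
to a weak limit and prove uniqueness separately. Galerkin approximations are
also the basis of \cite{Zacher}, \cite{KRY} and \cite{Tuan}. We prove the two
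theorems of \cite{KY}, under the same assumptions, without these steps.

The first point of our proof is that the energy estimate can be obtained
directly for every solution, by summing a scalar inequality over the Fourier
modes in $x$. The adjoint equation, read backwards in time, is of the same type
as the original one. Hence this single estimate gives both uniqueness and
existence.

The second point concerns regular solutions. They come from the same argument
with the function spaces shifted by one derivative. What has to be added is an
elliptic inequality, and we prove it in a few lines, without boundary
integrals or local coordinates.

Let us formulate the problem. The fractional integral acts in the time variable
and is given by
\[
I^{\beta}g(t)=\frac{1}{\Gamma(\beta)}\int_{0}^{t}(t-\tau)^{\beta-1}g(\tau)\,d\tau,
\qquad \beta>0.
\]
Let $\alpha\in(0,1)$, $0<T<\infty$, $N\geq2$, let $\Omega\subset\rr^{N}$ be a
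bounded smooth domain and $\Omega^{T}=\Omega\times(0,T)$. All data are real.
The problem reads
\begin{equation}\label{main}
\left\{\begin{array}{rcll}
D^{\alpha}u&=&Lu+f&\mbox{in }\Omega^{T},\\
u&=&0&\mbox{on }\partial\Omega\times(0,T),\\
u_{|t=0}&=&u_{0}&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
where the Caputo derivative is understood as $D^{\alpha}u=\ddt\ija[u-u_{0}]$ and
\[
Lu=\sij\partial_{i}\big(a_{i,j}(x,t)\partial_{j}u\big)+b(x,t)\cdot\nabla u+c(x,t)u.
\]
The coefficients are measurable, $a_{i,j}=a_{j,i}$, and for some $\lambda,\mu>0$
\begin{equation}\label{elip}
\lambda|\xi|^{2}\leq\sij a_{i,j}(x,t)\xi_{i}\xi_{j}\leq\mu|\xi|^{2}
\quad\mbox{for }\xi\in\rr^{N}\mbox{ and a.a. }(x,t)\in\Omega^{T}.
\end{equation}
For the lower order terms we fix $p_{1},p_{2}\in[2,\frac{2N}{N-2})$ and assume
\begin{equation}\label{low}
b\in L^{\infty}(0,T;L^{\frac{2p_{1}}{p_{1}-2}}(\Omega)),\qquad
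c\in L^{\infty}(0,T;L^{\frac{p_{2}}{p_{2}-2}}(\Omega)).
\end{equation}
An exponent with zero denominator is read as $\infty$.

Let ${}_{0}H^{1}$ consist of the $H^{1}$ functions of time which vanish at
$t=0$. As in \cite{Zacher} and \cite{KY}, a \emph{weak solution} of
(\ref{main}) is a function $u\in L^{2}(0,T;\hz)$ such that
$\ija[u-u_{0}]\in{}_{0}H^{1}(0,T;\hm)$ and
\begin{equation}\label{weak}
\begin{split}
\ddt\io\ija[u-u_{0}]\vp\,dx&+\sij\io a_{i,j}\partial_{j}u\,\partial_{i}\vp\,dx\\
&=\io(b\cdot\nabla u+cu)\vp\,dx+\langle f,\vp\rangle_{H^{-1}\times H^{1}_{0}}
\end{split}
\end{equation}
for all $\vp\in\hz$ and a.a.\ $t\in(0,T)$. We shall prove the following results,
which are theorems 2 and 4 in the arXiv version of \cite{KY}. The numbers $N$,
$p_{1}$, $p_{2}$ are fixed throughout, and constants may depend on them.

\begin{theorem}\label{thweak}
Assume (\ref{elip}), (\ref{low}), $u_{0}\in\ld$ and $f\in L^{2}(0,T;\hm)$. Then
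(\ref{main}) has exactly one weak solution $u$, and
\[
\begin{split}
\|\ija[u-u_{0}]\|_{H^{1}(0,T;\hm)}&+\|u\|_{L^{2}(0,T;\hz)}
+\|u\|_{H^{\frac{\alpha}{2}}(0,T;\ld)}\\
&\leq C\big(\|u_{0}\|_{\ld}+\|f\|_{L^{2}(0,T;\hm)}\big).
\end{split}
\]
The constant $C$ is determined by $\alpha$, $\lambda$, $\mu$, $T$ and the norms
of $b$ and $c$ in (\ref{low}). For $\alpha>\frac12$ we also have
$u\in C([0,T];\hm)$ and $u(0)=u_{0}$.
\end{theorem}

\begin{theorem}\label{threg}
Assume (\ref{elip}), (\ref{low}) with $p_{2}\leq4$, and
$\nabla a_{i,j}\in L^{\infty}(\Omega^{T})$, where $\nabla$ is the gradient in
$x$. Let $u_{0}\in\hz$ and $f\in L^{2}(0,T;\ld)$. Then there is exactly one
$u\in L^{2}(0,T;H^{2}(\Omega))\cap H^{\frac{\alpha}{2}}(0,T;\hz)$ with
$\ija[u-u_{0}]\in{}_{0}H^{1}(0,T;\ld)$ which satisfies (\ref{weak}). It solves
$D^{\alpha}u=Lu+f$ a.e.\ in $\Omega^{T}$, and
\[
\begin{split}
\|\ija[u-u_{0}]\|_{H^{1}(0,T;\ld)}&+\|u\|_{L^{2}(0,T;H^{2}(\Omega))}
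+\|u\|_{H^{\frac{\alpha}{2}}(0,T;\hz)}\\
&\leq C\big(\|u_{0}\|_{\hz}+\|f\|_{L^{2}(0,T;\ld)}\big).
\end{split}
\]
The constant $C$ is determined by the quantities listed in
theorem~\ref{thweak}, by $\max_{i,j}\|\nabla a_{i,j}\|_{L^{\infty}(\Omega^{T})}$
and by the $C^{2}$-regularity of $\partial\Omega$. For $\alpha>\frac12$ we also
have $u\in C([0,T];\ld)$ and $u(0)=u_{0}$.
\end{theorem}

Theorem 3 of \cite{KY}, a supplement on the initial value in the special case
$L=\Delta$, is not discussed here.

\begin{rem}
Several ideas used below are known.

The solvability statement in corollary~\ref{abstract} is a special case of
theorem~3.1 of Zacher \cite{Zacher}, which covers more general kernels and is
proved by Galerkin and Yosida approximations. We do not use that theorem.

The positivity of $\mathrm{Re}\,(\rho+i\xi)^{\alpha}$ in exponentially weighted
spaces underlies the work of Picard, Trostorff and Waurick \cite{PTW}.
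Coercivity in $H^{\frac{\alpha}{2}}$ was used with the Lax--Milgram lemma by Li
and Xu \cite{LX}; see \cite{Karkulik} and \cite{EFW} for other variational
formulations. Lemma~\ref{scalar} combines these two ideas and includes the
initial value. Since we apply it to the integral form of the equation, we need
no description of the range of $\ia$, no extension of the solution of
(\ref{main}) beyond $T$, and no comparison of different notions of solution.

Deducing existence from an estimate for the adjoint problem is classical for
parabolic equations (see chapter~3 in \cite{LM}). For fractional equations,
duality appears for example in \cite{DK} and \cite{CGY}.

The inequality in proposition~\ref{angle} goes back to Ladyzhenskaya and
Sobolevskii (see \cite{Lad}, \cite{Sob}). In proposition~9 of \cite{KY} it is
obtained by computing a boundary integral in local coordinates. Our proof uses
instead the well-known divergence structure of Jacobian minors.
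\end{rem}

\section{Notations}

Let $\{\vp_{k}\}\subset\hz$ be an orthonormal basis of $\ld$ with
$\vp_{k}-\Delta\vp_{k}=\sigma_{k}\vp_{k}$, so that $\sigma_{k}\geq1$. By
$X^{s}$ we denote the Hilbert space of series $v=\sum_{k}v_{k}\vp_{k}$ with
\[
\|v\|_{X^{s}}^{2}=\sum_{k}\sigma_{k}^{s}v_{k}^{2}<\infty.
\]
We equip $\hz$ with the full $H^{1}$-norm. Then $X^{-1}=\hm$, $X^{0}=\ld$ and
$X^{1}=\hz$, with equal norms. We use two classical facts from the theory of
Sobolev spaces and of the Laplace operator.

First, $\vp_{k}\in C^{\infty}(\overline{\Omega})$, $X^{2}=H^{2}(\Omega)\cap\hz$,
and $\|v\|_{X^{2}}=\|v-\Delta v\|_{L^{2}}$ is equivalent to the $H^{2}$-norm
(sections 6.3 and 6.5 in \cite{Evans}).

Secondly, let $m\in\{1,2\}$, $2\leq p\leq\infty$ and
$\frac1p>\frac12-\frac mN$. By the Gagliardo--Nirenberg inequality \cite{Nir}
and the Young inequality, for every $\ep>0$ we have
\begin{equation}\label{GN}
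\|v\|_{L^{p}}\leq\ep\|v\|_{H^{m}}+C_{\ep}\|v\|_{L^{2}},\qquad v\in H^{m}(\Omega).
\end{equation}
The constants in both facts depend on $\Omega$ through the $C^{2}$-regularity
of $\partial\Omega$. For $m=1$ and $v\in\hz$, extension by zero shows that
$C_{\ep}$ is independent of $\Omega$.

For $s\in\{0,1\}$ we put
\begin{equation}\label{triple}
V=X^{s+1},\qquad H=X^{s},\qquad V^{*}=X^{s-1},\qquad
\langle h,v\rangle=\sum_{k}\sigma_{k}^{s}h_{k}v_{k}.
\end{equation}
This pairing identifies $V^{*}$ isometrically with the dual of $V$, and it is
the inner product of $H$ when $h\in H$. For $s=0$ it is the usual pairing of
$\hm$ and $\hz$. For $s=1$ it equals $\io h(v-\Delta v)dx$.

If $E$ is a Hilbert space, then $L^{2}(E)$ stands for $L^{2}(0,T;E)$, and
\[
[w]_{E}^{2}=\iT\!\!\iT\frac{\|w(t)-w(\tau)\|_{E}^{2}}{|t-\tau|^{1+\alpha}}\,d\tau\,dt,
\qquad
\|w\|_{H^{\frac{\alpha}{2}}(0,T;E)}^{2}=\|w\|_{L^{2}(E)}^{2}+[w]_{E}^{2}.
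\]
The operator $I^{\beta}$ is a convolution with an integrable kernel, so it is
bounded on $L^{2}(E)$. Moreover $I^{\beta}I^{\beta'}=I^{\beta+\beta'}$ by the
Fubini theorem.

\section{Integral equation}

In this section $V$, $H$, $V^{*}$ are given by (\ref{triple}). We consider
linear operators $A(t):V\to V^{*}$ such that $t\mapsto\langle A(t)v,w\rangle$ is
measurable for all $v,w\in V$. We assume that for some $M,\delta,K>0$, a.a.\ $t$
and all $v\in V$
\begin{equation}\label{A}
\|A(t)v\|_{V^{*}}\leq M\|v\|_{V},\qquad
\langle A(t)v,v\rangle\geq\delta\|v\|_{V}^{2}-K\|v\|_{H}^{2}.
\end{equation}
Then $(Au)(t)=A(t)u(t)$ defines a bounded operator from $L^{2}(V)$ to
$L^{2}(V^{*})$. For $u_{0}\in H$ and $f\in L^{2}(V^{*})$ we study the equation
\begin{equation}\label{int}
u=u_{0}+\ia(f-Au).
\end{equation}
A solution is a function $u\in L^{2}(V)$ for which (\ref{int}) holds in
$L^{2}(V^{*})$. We begin with scalar functions.

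\begin{lem}\label{scalar}
There are $\kappa,C_{\alpha}>0$, depending only on $\alpha$, with the following
property. If $\rho\geq1$, $y_{0}\in\rr$, $h\in L^{2}(0,T)$ and
$w=e^{-\rho t}(y_{0}+\ia h)$, then
\begin{equation}\label{key}
\kappa\big(\rho^{\alpha}\|w\|_{L^{2}(0,T)}^{2}+[w]_{\rr}^{2}\big)
\leq\iT e^{-\rho t}h\,w\,dt+C_{\alpha}y_{0}^{2}.
\end{equation}
\end{lem}

\begin{proof}
We extend $h$ by zero, define $w$ by the same formula for all $t>0$ and put
$w=0$ for $t<0$. Let $g=e^{-\rho t}h$,
$\hat g(\xi)=\int_{\rr}e^{-i\xi t}g(t)dt$ and $z=\rho+i\xi$. The function
$e^{-\rho t}\ia h$ is the convolution of $g$ with the integrable kernel
$e^{-\rho t}t^{\alpha-1}\mathbf{1}_{t>0}/\Gamma(\alpha)$, whose Fourier transform
is $z^{-\alpha}$. Hence $w\in L^{2}(\rr)$ and
$\hat w=z^{-1}y_{0}+z^{-\alpha}\hat g$, that is,
\[
\hat g=z^{\alpha}\hat w-z^{\alpha-1}y_{0}.
\]
Since $|\arg z|<\frac{\pi}{2}$, we have
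$\mathrm{Re}\,z^{\alpha}\geq\gamma|z|^{\alpha}$ with
$\gamma=\cos\frac{\pi\alpha}{2}>0$. Therefore
\[
\mathrm{Re}\,(\hat g\,\overline{\hat w})
\geq\gamma|z|^{\alpha}|\hat w|^{2}-|z|^{\alpha-1}|y_{0}||\hat w|
\geq\frac{\gamma}{4}(\rho^{\alpha}+|\xi|^{\alpha})|\hat w|^{2}
-\frac{1}{2\gamma}|z|^{\alpha-2}y_{0}^{2}.
\]
We integrate over $\xi\in\rr$. By the Plancherel theorem the left-hand side
gives $2\pi\iT gw\,dt$. The function
$|z|^{\alpha-2}\leq(1+\xi^{2})^{\frac{\alpha}{2}-1}$ is integrable, because
$\alpha<1$. Finally, the Plancherel theorem and the substitution
$r\mapsto r/|\xi|$ yield
\[
[w]_{\rr}^{2}\leq\int_{\rr}\int_{\rr}\frac{|w(t+r)-w(t)|^{2}}{|r|^{1+\alpha}}\,dt\,dr
=\frac{1}{2\pi}\int_{\rr}\frac{|e^{ir}-1|^{2}}{|r|^{1+\alpha}}\,dr
\int_{\rr}|\xi|^{\alpha}|\hat w|^{2}d\xi,
\]
and (\ref{key}) follows.
\end{proof}

\begin{lem}\label{apriori}
Every solution of (\ref{int}) satisfies
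\begin{equation}\label{est}
\|u\|_{L^{2}(V)}+\|u\|_{H^{\frac{\alpha}{2}}(0,T;H)}
\leq C\big(\|u_{0}\|_{H}+\|f\|_{L^{2}(V^{*})}\big),
\end{equation}
where $C$ depends only on $\alpha$, $\delta$, $K$, $T$. In particular,
(\ref{int}) has at most one solution.
\end{lem}

\begin{proof}
We fix $\rho\geq1$ with $\kappa\rho^{\alpha}\geq K$ and set $h=f-Au$,
$w=e^{-\rho t}u$. The coefficients in the basis $\{\vp_{k}\}$ satisfy
$w_{k}=e^{-\rho t}(u_{0,k}+\ia h_{k})$. We apply (\ref{key}) to each of them,
multiply by $\sigma_{k}^{s}$ and sum over $k$. The sum and the integral can be
interchanged, since
\[
\sum_{k}\sigma_{k}^{s}\iT|h_{k}w_{k}|\,dt\leq\|h\|_{L^{2}(V^{*})}\|w\|_{L^{2}(V)}<\infty.
\]
As $e^{-\rho t}h=e^{-\rho t}f-Aw$, we obtain from (\ref{A})
\[
\begin{split}
\kappa\rho^{\alpha}\|w\|_{L^{2}(H)}^{2}+\kappa[w]_{H}^{2}
&\leq\iT\langle e^{-\rho t}f-Aw,w\rangle\,dt+C_{\alpha}\|u_{0}\|_{H}^{2}\\
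&\leq\frac{1}{2\delta}\|f\|_{L^{2}(V^{*})}^{2}-\frac{\delta}{2}\|w\|_{L^{2}(V)}^{2}
+K\|w\|_{L^{2}(H)}^{2}+C_{\alpha}\|u_{0}\|_{H}^{2}.
\end{split}
\]
The term with $K$ is absorbed by the left-hand side, which proves (\ref{est})
with $w$ in place of $u$. We return to $u=e^{\rho t}w$ by means of
\[
\|u(t)-u(\tau)\|_{H}\leq e^{\rho T}\big(\|w(t)-w(\tau)\|_{H}
+\rho|t-\tau|\,\|w(\tau)\|_{H}\big).\qedhere
\]
\end{proof}

\begin{lem}\label{exist}
Equation (\ref{int}) has a solution for all $u_{0}\in H$ and
$f\in L^{2}(V^{*})$.
\end{lem}

\begin{proof}
Let $\mathcal R\subset H\times L^{2}(V^{*})$ be the linear space of all pairs
$(u_{0},f)$ for which a solution exists. It is closed. Indeed, by (\ref{est})
the solutions belonging to a convergent sequence of pairs converge in
$L^{2}(V)$, and (\ref{int}) passes to the limit. Hence it suffices to show that
a pair $(w_{0},w)\in H\times L^{2}(V)$ which annihilates $\mathcal R$ is zero.

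For any $v\in V$ and $h\in L^{2}(V)$, the function $u=v+\ia h$ solves
(\ref{int}) with $u_{0}=v$ and $f=h+Au$. Thus
\begin{equation}\label{orth}
(v,w_{0})_{H}+\iT\langle h+A(v+\ia h),w\rangle\,dt=0.
\end{equation}
Let $A^{*}(t):V\to V^{*}$ be the adjoint of $A(t)$. We take $v=0$ in
(\ref{orth}) and use the Fubini theorem. Since $h$ is arbitrary, we get
\[
w(t)+\frac{1}{\Gamma(\alpha)}\int_{t}^{T}(\tau-t)^{\alpha-1}A^{*}(\tau)w(\tau)\,d\tau=0
\quad\mbox{in }V^{*}\mbox{ for a.a. }t.
\]
This says that $t\mapsto w(T-t)$ solves (\ref{int}) with zero data and with
$A(t)$ replaced by $A^{*}(T-t)$. The latter operators also satisfy (\ref{A}),
so $w=0$ by lemma~\ref{apriori}. Now (\ref{orth}) reads $(v,w_{0})_{H}=0$ for all
$v\in V$, whence $w_{0}=0$.
\end{proof}

\begin{coro}\label{abstract}
For all $u_{0}\in H$ and $f\in L^{2}(V^{*})$ there is exactly one
$u\in L^{2}(V)$ such that
\begin{equation}\label{diff}
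\ija[u-u_{0}]\in{}_{0}H^{1}(0,T;V^{*}),\qquad\ddt\ija[u-u_{0}]+Au=f.
\end{equation}
It satisfies
\[
\|\ija[u-u_{0}]\|_{H^{1}(0,T;V^{*})}+\|u\|_{L^{2}(V)}
+\|u\|_{H^{\frac{\alpha}{2}}(0,T;H)}
\leq C\big(\|u_{0}\|_{H}+\|f\|_{L^{2}(V^{*})}\big),
\]
where $C$ depends only on $\alpha$, $\delta$, $K$, $M$, $T$. If
$\alpha>\frac12$, then $u\in C([0,T];V^{*})$ and $u(0)=u_{0}$.
\end{coro}

\begin{proof}
Proposition~\ref{equiv} in the appendix, with $E=V^{*}$ and $h=f-Au$, shows that
(\ref{diff}) is equivalent to (\ref{int}) and gives the last assertion. We apply
lemmas~\ref{apriori} and \ref{exist}. The function $\ija[u-u_{0}]=I^{1}h$ has
norm at most $(1+T)(\|f\|_{L^{2}(V^{*})}+M\|u\|_{L^{2}(V)})$ in
$H^{1}(0,T;V^{*})$.
\end{proof}

It remains to verify (\ref{A}) for $A=-L$, first with $s=0$ and then with
$s=1$. In both cases the measurability in $t$ follows from the Fubini theorem.

\section{Weak solutions}

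Here $s=0$, so that $V=\hz$, $H=\ld$, $V^{*}=\hm$, and
\[
\langle A(t)v,w\rangle=\sij\io a_{i,j}\partial_{j}v\,\partial_{i}w\,dx
-\io(b\cdot\nabla v+cv)w\,dx.
\]

\begin{lem}\label{garding}
If (\ref{elip}) and (\ref{low}) hold, then $A$ satisfies (\ref{A}) with
constants depending only on $\lambda$, $\mu$ and the norms of $b$ and $c$.
\end{lem}

\begin{proof}
The H\"older inequality and (\ref{GN}) with $m=1$ give
\[
\begin{split}
\Big|\io(b\cdot\nabla v+cv)w\,dx\Big|
&\leq C\big(\|\nabla v\|_{L^{2}}\|w\|_{L^{p_{1}}}+\|v\|_{L^{p_{2}}}\|w\|_{L^{p_{2}}}\big)\\
&\leq\|v\|_{V}\Big(\frac{\lambda}{4}\|w\|_{V}+C\|w\|_{H}\Big).
\end{split}
\]
The symmetric matrix $(a_{i,j})$ has norm at most $\mu$, so $A(t)$ is uniformly
bounded. Since $\|\nabla v\|_{L^{2}}^{2}=\|v\|_{V}^{2}-\|v\|_{H}^{2}$, we also
have
\[
\langle A(t)v,v\rangle\geq\frac{3\lambda}{4}\|v\|_{V}^{2}-\lambda\|v\|_{H}^{2}
-C\|v\|_{V}\|v\|_{H}\geq\frac{\lambda}{2}\|v\|_{V}^{2}-K\|v\|_{H}^{2}.\qedhere
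\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thweak}]
As $\hz$ is separable, a function $u\in L^{2}(V)$ is a weak solution if and only
if it satisfies (\ref{diff}). By lemma~\ref{garding}, all the assertions are
those of corollary~\ref{abstract} with $s=0$.
\end{proof}

\section{Regular solutions}

Now $s=1$, so that $V=H^{2}(\Omega)\cap\hz$, $H=\hz$, $V^{*}=\ld$, and we put
$A(t)v=-Lv$.

\begin{lem}\label{gardingtwo}
Under the assumptions of theorem~\ref{threg}, $A$ satisfies (\ref{A}) with
constants depending only on $\lambda$, $\mu$, the norms of $\nabla a_{i,j}$,
$b$, $c$ and the $C^{2}$-regularity of $\partial\Omega$.
\end{lem}

\begin{proof}
We define $q$ by $\frac1q=\frac{2}{p_{2}}-\frac12$. Then $2\leq q\leq\infty$
because $2\leq p_{2}\leq4$, and $\frac1q>\frac12-\frac2N$ because
$p_{2}<\frac{2N}{N-2}$. We use the H\"older inequality and then (\ref{GN}), with
$m=1$ for $\nabla v$ and with $m=2$ for $v$. For every $\ep>0$ this gives
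\begin{equation}\label{lot}
\|b\cdot\nabla v+cv\|_{L^{2}}\leq C\big(\|\nabla v\|_{L^{p_{1}}}+\|v\|_{L^{q}}\big)
\leq\ep\|v\|_{H^{2}}+C_{\ep}\|v\|_{H^{1}}.
\end{equation}
For a.a.\ $t$ the functions $a_{i,j}(\cdot,t)$ are bounded in
$W^{1,\infty}(\Omega)$, uniformly in $t$. Hence
$\|Lv\|_{L^{2}}\leq C\|v\|_{H^{2}}$, which is the first inequality in (\ref{A}).
Next, proposition~\ref{angle} in the appendix and (\ref{lot}) yield
\[
\begin{split}
\langle A(t)v,v\rangle&=\io Lv\,\Delta v\,dx-\io Lv\;v\,dx\\
&\geq\lambda\|\nabla^{2}v\|_{L^{2}}^{2}-\ep\sqrt N\|v\|_{H^{2}}^{2}
-C_{\ep}\|v\|_{H^{1}}\|v\|_{H^{2}}.
\end{split}
\]
Here $\|\nabla^{2}v\|_{L^{2}}^{2}=\|v\|_{H^{2}}^{2}-\|v\|_{H^{1}}^{2}$. With
$\ep=\lambda/(4\sqrt N)$ and the Young inequality, the right-hand side is at
least $\frac{\lambda}{2}\|v\|_{H^{2}}^{2}-K\|v\|_{H^{1}}^{2}$. This is the second
inequality in (\ref{A}), since the norms of $V$ and $H^{2}(\Omega)$ are
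equivalent.
\end{proof}

\begin{proof}[Proof of theorem~\ref{threg}]
By lemma~\ref{gardingtwo} we may apply corollary~\ref{abstract} with $s=1$. It
gives a function $u$ with the required regularity, estimate and continuity,
such that $D^{\alpha}u=Lu+f$ in $L^{2}(\Omega^{T})$. Multiplying by $\vp\in\hz$
and integrating by parts, we obtain (\ref{weak}). Every function in the stated
class which satisfies (\ref{weak}) is a weak solution, so uniqueness follows
from theorem~\ref{thweak}.
\end{proof}

\section{Appendix}

We prove here the two auxiliary propositions used above.

\begin{prop}\label{equiv}
Let $E$ be a Hilbert space, $u_{0}\in E$ and $u,h\in L^{2}(E)$. Then
$u=u_{0}+\ia h$ if and only if $\ija[u-u_{0}]$ belongs to ${}_{0}H^{1}(0,T;E)$
and has the derivative $h$. If this is the case and $\alpha>\frac12$, then
$u\in C([0,T];E)$ and $u(0)=u_{0}$.
\end{prop}

\begin{proof}
The second condition means that $\ija[u-u_{0}]=I^{1}h$. We obtain it from the
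first one by applying $\ija$. Conversely, applying $\ia$ to it gives
$I^{1}[u-u_{0}]=I^{1}\ia h$, and we differentiate.

If $\alpha>\frac12$, then $t^{\alpha-1}\in L^{2}(0,T)$. Thus on $[0,T]$ the
function $\ia h$ is a convolution of two square integrable functions supported
in $[0,T]$. Such a convolution is continuous on $\rr$ and vanishes for $t\leq0$.
\end{proof}

\begin{prop}\label{angle}
Assume that $a_{i,j}\in W^{1,\infty}(\Omega)$ satisfy (\ref{elip}). Then for all
$v\in H^{2}(\Omega)\cap\hz$
\[
\sij\io\partial_{i}(a_{i,j}\partial_{j}v)\,\Delta v\,dx
\geq\lambda\|\nabla^{2}v\|_{L^{2}}^{2}-C\|v\|_{H^{1}}\|v\|_{H^{2}},
\]
where $C$ depends only on $\max_{i,j}\|a_{i,j}\|_{W^{1,\infty}}$ and the
$C^{2}$-regularity of $\partial\Omega$.
\end{prop}

\begin{proof}
By density we may assume that $v$ is a finite linear combination of the
functions $\vp_{k}$. We fix $i,j,k$ and write $a=a_{i,j}$ and
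$\{g,h\}=\partial_{i}g\,\partial_{k}h-\partial_{k}g\,\partial_{i}h$. Then
\[
\partial_{i}(a\,\partial_{j}v)\,\partial_{k}^{2}v
=a\,\partial_{j}\partial_{k}v\,\partial_{i}\partial_{k}v
+\partial_{i}a\,\partial_{j}v\,\partial_{k}^{2}v
+a\{\partial_{j}v,\partial_{k}v\}.
\]
After summation over $i,j,k$ the first term is at least
$\lambda|\nabla^{2}v|^{2}$, and the integral of the second one is bounded by
$C\|v\|_{H^{1}}\|v\|_{H^{2}}$. So we only have to show that
\begin{equation}\label{minor}
\Big|\io a\{\partial_{j}v,\partial_{k}v\}\,dx\Big|\leq C\|v\|_{H^{1}}\|v\|_{H^{2}}.
\end{equation}

If $h\in H^{1}(\Omega)$, then $\io\{g,h\}dx=0$ for $g\in C_{0}^{\infty}(\Omega)$
by integration by parts, and hence for all $g\in\hz$. Replacing $g$ by $ag$, we
get
\begin{equation}\label{null}
\Big|\io a\{g,h\}\,dx\Big|=\Big|\io g\{a,h\}\,dx\Big|
\leq C\|g\|_{L^{2}}\|h\|_{H^{1}},\qquad g\in\hz.
\end{equation}

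Let $\nu\in C^{1}(\overline\Omega;\rr^{N})$ be an extension of the unit normal of
$\partial\Omega$. We split the gradient as
\[
\nabla v=\omega+\psi\nu,\qquad\psi=\nu\cdot\nabla v.
\]
On $\partial\Omega$ we have $v=0$, so $\nabla v$ is normal there and $\omega=0$.
Thus the components of $\omega$ belong to $\hz$. Moreover
$\|\omega\|_{L^{2}}+\|\psi\|_{L^{2}}\leq C\|v\|_{H^{1}}$ and
$\|\psi\|_{H^{1}}\leq C\|v\|_{H^{2}}$. The bracket is bilinear and
antisymmetric, so
\[
\{\partial_{j}v,\partial_{k}v\}=\{\omega_{j},\partial_{k}v\}
-\{\omega_{k},\psi\nu_{j}\}+\{\psi\nu_{j},\psi\nu_{k}\}.
\]
The first two terms are estimated by (\ref{null}). For the last one the product
rule and $\{\psi,\psi\}=0$ give
\[
\{\psi\nu_{j},\psi\nu_{k}\}
=\psi\big(\nu_{j}\{\psi,\nu_{k}\}+\nu_{k}\{\nu_{j},\psi\}+\psi\{\nu_{j},\nu_{k}\}\big),
\]
so its $L^{1}$-norm is at most $C\|\psi\|_{L^{2}}\|\psi\|_{H^{1}}$. This proves
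(\ref{minor}).
\end{proof}

\end{document}
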